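\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{rem}{Remark}

\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cO}{\mathcal{O}}

\title{\bf Bistability and the Threshold for Synchrony in the DeVille--Peskin Neural Network}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the stochastic network of DeVille and Peskin, $N$ excitatory neurons climb $K$ voltage levels and each spike reaches each other neuron with probability $\beta/N$. One spike may set off a cascade involving a positive fraction of the neurons. In simulations the network switches spontaneously between asynchronous firing and periodic bursts, and this has been attributed to bistability of its mean-field limit. We prove that the limit is bistable for some $\beta<K$ if and only if $K\ge4$. For large $K$ we locate the onset of synchrony. The asynchronous state is stable for all $\beta<K$, but bursts sustain themselves as soon as $\beta$ exceeds
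$(2^{5/4}+o(1))K^{3/4}(\log K)^{-1/4}$. Below this threshold they stop, whatever the initial condition. Just above it they involve half of the neurons. In the bistable regime, we show that the finite network switches between the two behaviours after times exponential in $N$.
\end{abstract}

\section{Introduction}

This paper concerns a stochastic network of excitatory neurons which can fire either independently or in unison. We want to know for which parameters both behaviours are stable when the network is large. The question is of interest in neurobiology, because a population with two stable behaviours can pass from irregular activity to a collective rhythm without any change in its synapses or its input.

A neuron accumulates input until its membrane potential reaches a threshold. It then \emph{fires}, excites other neurons and returns to rest. If many neurons are close to the threshold, a single spike may trigger a \emph{cascade}. The neurons taking part in it are reset together, and this favours a new cascade one cycle later. In deterministic networks such a mechanism can produce complete synchrony \cite{MS}. Real input is random, however, and synapses often fail to transmit a spike. Both effects disperse a synchronized group.

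DeVille and Peskin \cite{DP} introduced a minimal model of this competition. It has $N$ neurons and $K$ voltage levels, and its synapses transmit with probability $\beta/N$. They found parameters for which the network switches spontaneously between synchrony and asynchrony. They explained the switches as rare transitions between two attractors of a mean-field system, in which a continuous flow is interrupted by jumps. A rigorous study was begun by DeVille, Peskin and Spencer \cite{DPS} and extended to several subpopulations in \cite{DZ}. As far as we know, the long-time behaviour of the limit has been determined only for $K=2$, where it is not bistable. For more levels the evidence for bistability has been numerical, and the coupling needed to sustain synchrony has not been identified.

Macroscopic cascades also occur in diffusive integrate-and-fire models, where they appear as blow-ups of the firing rate \cite{CCP,DIRT}. A blow-up can be resolved by a change of time \cite{TW,DoZ,DPSZ}. In this way Sadun and Taillefumier \cite{ST} constructed solutions with infinitely many blow-ups, and periodic ones, when the interaction is large. Our question concerns weaker interactions, for which the asynchronous state is still stable.

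We prove the picture proposed in \cite{DP,DPS} and find the threshold. By Theorem \ref{thm:four}, bistability occurs exactly when there are at least four levels. Our main result, Theorem \ref{thm:sharp}, shows that for large $K$ the bistable window extends from
\begin{equation}\label{betastar}
\beta_*=2^{5/4}K^{3/4}(\log K)^{-1/4}
\end{equation}
up to $K$, the lower end being sharp up to a factor $1+o(1)$. The window therefore covers almost all of the range $0<\beta<K$ in which asynchrony is stable. Theorem \ref{thm:cycle} provides an attracting limit cycle when $\beta$ is of order $K$. Theorem \ref{thm:switch} gives the exponential switching times of the finite network.

The value \eqref{betastar} comes from a balance which we first describe informally. Measure time by the mean number of kicks received by a neuron, so that a cycle lasts $K\pm\sqrt K$. A synchronized group of mass $s$ ignites a burst when its firing rate reaches $1/\beta$. By then a Gaussian tail of mass $\ell\approx\sqrt K/(\beta z)$ has already fired and escaped, where $z=\sqrt{(\log K)/2}$. The burst delays the group by $\beta s$. The escaped neurons thus need $K/(\beta s)$ cycles to gain a full turn and be recaptured. Hence $s(1-s)\approx K\ell/\beta$, which is solvable when $\beta\ge\beta_*$.

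The proofs use the queue description of a cascade from \cite{DP,DPS} and a time change of the kind used in \cite{TW,DoZ}. We first show that the network is close to a solution of a deterministic system. We then compare this solution with an auxiliary one in which resets are switched off. A concavity property of the auxiliary solution, related to the variation diminishing property of the Poisson kernel \cite{Kar}, gives a continuous map from one burst to the next. Synchrony is proved by finding convex sets which this map preserves. To exclude synchrony for arbitrary initial data, we use a maximum principle which bounds from below the mass left outside the bursts.

Section \ref{sec:model} defines the model and states the results. Section \ref{sec:hydro} treats the limit $N\to\infty$, and Section \ref{sec:return} constructs the return map. Theorems \ref{thm:four}, \ref{thm:sharp} and \ref{thm:switch} are proved in Sections \ref{sec:four}, \ref{sec:sharp} and \ref{sec:switch}. The case of at most three levels and the proof of Theorem \ref{thm:cycle} are given in two appendices.

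\section{Model Definition and Main Results}\label{sec:model}

Fix an integer $K\ge2$ and a real $\beta>0$, and write $c=1/\beta$. There are $N>\beta$ neurons, each at one of the levels $0,\dots,K-1$. A \emph{kick} raises the level by one. A neuron kicked at level $K-1$ fires. Each neuron receives external kicks according to an independent Poisson process of rate one.

When an external kick makes a neuron fire, that neuron is put in a queue and a cascade begins. At each step of the cascade one neuron leaves the queue. It kicks, independently with probability $\beta/N$, every neuron which has not yet fired in this cascade. Those which fire join the queue. When the queue is empty, all neurons which have fired are reset to level $0$. Their number is the \emph{size} of the cascade. Cascades take no physical time.

The fractions of neurons at the different levels form a Markov chain in the simplex $\Delta=\{x\in[0,1]^K:\ x_0+\dots+x_{K-1}=1\}$. Interiors will always be relative to $\Delta$. We write
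\[
e_0=(1,0,\dots,0),\qquad u=(1/K,\dots,1/K),\qquad
\cO=\{x\in\Delta:\ x_k\le c\ \text{ for } 1\le k\le K-1\}.
\]

To see inside the cascades we use an \emph{internal time} $\tau$. It advances by $1/N$ at each external kick and by $\beta/N$ at each step of a cascade. Let $X^N_k(\tau)$ be the fraction of neurons at level $k$ after the last step completed by time $\tau$. Neurons which have fired and await their reset are not counted. Let $Z^N$ be the set of step times, including $0$, at which the queue is empty. For $\tau\in Z^N$, let $t^N(\tau)$ be the corresponding physical time. The \emph{record} of the network is the set
\[
\{(\tau,t^N(\tau),X^N(\tau)):\ \tau\in Z^N\}.
\]
A cascade of size $sN$ leaves a gap of length $\beta s+1/N$ in $Z^N$.

\begin{defi}\label{def:traj}
Let $Z\subset[0,\infty)$ be closed with $0\in Z$. Let $x:[0,\infty)\to[0,1]^K$ be measurable, with $x(\tau)\in\Delta$ for $\tau\in Z$. Put
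\[
f=x_{K-1},\qquad F(\tau)=\int_0^\tau f,\qquad \Psi(\tau)=F(\tau)-c\tau,\qquad \gamma(\tau)=\max(Z\cap[0,\tau]).
\]
The pair $(x,Z)$ is a \emph{trajectory} if, for all $\tau\ge0$,
\begin{align}
x_0(\tau)&=x_0(0)+F(\gamma(\tau))-\int_0^\tau x_0,\label{eq0}\\
x_k(\tau)&=x_k(0)+\int_0^\tau(x_{k-1}-x_k),\qquad 1\le k\le K-1,\label{eqk}\\
\Psi(\gamma(\tau))&=\min_{[0,\tau]}\Psi.\label{eqq}
\end{align}
The components $(a,b)$ of $[0,\infty)\setminus Z$ are its \emph{bursts}. The \emph{size} of a burst is $c(b-a)$. The \emph{record} of the trajectory is $\{(\tau,-\beta\Psi(\tau),x(\tau)):\tau\in Z\}$.
\end{defi}

This is the mean-field system of \cite{DP}, written in internal time. On an interval contained in $Z$, the state follows the \emph{free flow}
\begin{equation}\label{free}
x_k'=x_{k-1}-x_k\qquad(\text{indices modulo }K),
\end{equation}
and physical time runs at speed $1-\beta f$. A burst starts when $\beta f$, the mean number of spikes caused by one spike, rises above one. During the burst nothing is reset, and $\Psi(\tau)-\Psi(a)$ is the mass in the queue. At its end the mass $F(b)-F(a)=c(b-a)$ is put at level $0$.

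We call a trajectory \emph{transversal} if $\Psi>\Psi(a)$ on $(a,b)$ and $f(b)<c$ for each burst, and if $x(\tau)\ne(c,\dots,c)$ for $\tau\in Z$. The last condition is automatic when $\beta\neq K$. Two records are \emph{$\varepsilon$-close up to $T$} if every point of either one with $\tau\le T$ lies within distance $\varepsilon$ of the other.

\begin{thm}\label{thm:limit}
Suppose that the deterministic initial states $X^N(0)$ converge to $x\in\Delta$. For all $T,\varepsilon>0$ there is $\kappa>0$ such that, for large $N$, with probability at least $1-e^{-\kappa N}$, the record of the network is $\varepsilon$-close up to $T$ to the record of a trajectory starting at $x$.

If some trajectory from $x$ is transversal, it is the only trajectory from $x$. This is the case whenever $\beta<K$ and $x\in\cO$.
\end{thm}

Limit theorems of this kind go back to \cite{DPS,DZ}. We prove the version above because we need it for all $K$, with an exponentially small error.

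The matrix of \eqref{free} is normal, with eigenvalues $e^{2\pi ij/K}-1$. Hence $|x-u|_2$ decreases exponentially under the free flow. If $\beta>K$, then $u_{K-1}>c$, and $u$ is not a state in which the system can remain. If $\beta<K$, the set
\[
U=\{x\in\Delta:\ |x-u|_2\le (c-1/K)/2\}\subset\cO
\]
is preserved by the free flow, and $f<c$ on it. Trajectories from $U$ then have no bursts and converge to $u$. This is the stable asynchronous state.

\begin{defi}\label{def:bi}
Let $\beta<K$. The system is \emph{monostable} if every trajectory has no bursts after some time, and therefore converges exponentially to $u$.

A \emph{trap} is a compact convex set $D\subset\cO$, with $e_0$ in its interior, such that the trajectory from each point of $D$ has a first burst and lies in the interior of $D$ at the end of it. The system is \emph{bistable} if it has a trap.
\end{defi}

Trajectories starting in a trap burst forever, at bounded intervals and with sizes bounded below. At least one of them is periodic (Corollary \ref{cor:trap}).

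\begin{thm}\label{thm:four}
If $K\in\{2,3\}$, the system is monostable for every $\beta<K$. If $K\ge4$, there is $\beta_K<K$ such that it is bistable for every $\beta\in(\beta_K,K)$.
\end{thm}

\begin{thm}\label{thm:sharp}
Fix $\varepsilon\in(0,1)$ and $\mu>1$, and let $\beta_*$ be given by \eqref{betastar}. The following holds for all large $K$.
\begin{enumerate}
\item If $\beta\le(1-\varepsilon)\beta_*$, the system is monostable.
\item If $(1+\varepsilon)\beta_*\le\beta<K$, the system is bistable.
\item If $\beta=\mu\beta_*$, there is a trap such that, on every trajectory starting in it, all sufficiently late bursts have size within $\varepsilon$ of
\[
s(\mu)=\tfrac12\Big(1+\sqrt{1-\mu^{-2}}\Big).
\]
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:cycle}
Fix $\varepsilon\in(0,1)$. For large $K$ and $\varepsilon K\le\beta<K$, there are a trap $D$ and a point $x^*$ in its interior with the following properties. The trajectory from $x^*$ is periodic, with one burst per period. On every trajectory starting in $D$, the state at the end of the $n$-th burst converges to $x^*$ exponentially in $n$.
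\end{thm}

Our last result returns to the finite network. Times in its statement are physical times.

\begin{thm}\label{thm:switch}
Fix $K$ and $\beta<K$. In \textup{(ii)} and \textup{(iii)} assume that there is a trap $D$. There are constants $s_0,T_0,C>0$, and for every $\varepsilon>0$ a constant $\kappa>0$, such that the following holds for large $N$, uniformly in the initial state.
\begin{enumerate}
\item Starting in $U$, with probability at least $1-e^{-\kappa N}$ no cascade before time $e^{\kappa N}$ has size $\varepsilon N$ or more.
\item Starting in $D$, with probability at least $1-e^{-\kappa N}$ every subinterval of $[0,e^{\kappa N}]$ of length $T_0$ contains a cascade of size at least $s_0N$.
\item Let $\theta$ be the hitting time of $D$ from $U$, or of $U$ from $D$. Then $\Prob(\theta\le e^{\kappa N})\le e^{-\kappa N}$ and $\E\theta\le e^{CN}$.
\item If the system is monostable, then from any state the network enters $U$ before time $T_0$ with probability at least $1-e^{-\kappa N}$.
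\end{enumerate}
\end{thm}

\begin{rem}
Outside the range of Theorem \ref{thm:cycle}, the stability we prove is that of the trap. We do not claim that the periodic trajectory in it is unique or attracting. Nor do we claim that, for fixed $K$, the bistable values of $\beta$ form an interval.
\end{rem}

\section{Mean-Field Limit of the Network}\label{sec:hydro}

\subsection{First Properties of Trajectories}

Let $w=F-F\circ\gamma$ be the mass awaiting reset. Summing \eqref{eq0} and \eqref{eqk} gives $\sum_kx_k=1-w$. Inside a burst, \eqref{eqq} gives $w(\tau)\ge c(\tau-a)$. So bursts have length at most $\beta$. Since $f$ is continuous, \eqref{eqq} also gives
\begin{equation}\label{basic}
f\le c\ \text{ on }Z\setminus\{0\},\qquad f(a)\ge c\ \text{ and }\ \Psi(b)=\Psi(a)\ \text{ for each burst }(a,b).
\end{equation}
A trajectory restarted at a point of $Z$ is again a trajectory.

The \emph{reset measure} $R$ is the measure on $(0,\infty)$ defined by $R((0,\tau])=F(\gamma(\tau))$. Put $\pi_j(v)=e^{-v}v^j/j!$. Solving \eqref{eq0} and \eqref{eqk} level by level, we obtain
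\begin{equation}\label{duh}
x_m(\tau)=\sum_{k=0}^m x_k(0)\pi_{m-k}(\tau)+\int_{(0,\tau]}\pi_m(\tau-\sigma)\,R(d\sigma).
\end{equation}
The constant vector $(c,\dots,c)$ satisfies the same formula with $c\,d\sigma$ in place of $R$. Therefore
\begin{equation}\label{duhc}
x_m(\tau)-c=\sum_{k=0}^m (x_k(0)-c)\pi_{m-k}(\tau)+\int_{(0,\tau]}\pi_m(\tau-\sigma)\,\big(R(d\sigma)-c\,d\sigma\big).
\end{equation}

\begin{lem}\label{lem:sign}
\textup{(a)} Let $x$ satisfy \eqref{duh} for some nonnegative measure $R$ with $R((0,\tau])\le\tau$. Suppose $x(0)\ne(c,\dots,c)$. Then $x_{K-1}-c$ has a strict sign for small $\tau>0$, and this sign depends only on $x(0)$.

\textup{(b)} A transversal trajectory is the only trajectory with its initial point.
\end{lem}

\begin{proof}
(a) Take $m=K-1$ in \eqref{duhc}. The integral is $O(\tau^K)$. If $k$ is the largest index with $x_k(0)\ne c$, the term $(x_k(0)-c)\pi_{K-1-k}(\tau)$ dominates.

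(b) Take a second trajectory with the same initial point. Consider the times $\sigma$ which belong to both sets $Z$ and up to which the trajectories agree. They form a closed set containing $0$, so it suffices to show that none of them is maximal. By (a), $f-c$ has the same strict sign for both trajectories just after $\sigma$. If the sign is negative, \eqref{eqq} forces both to follow the free flow for a while. If it is positive, both start a burst at $\sigma$, and they agree until one of these bursts ends. Let $(\sigma,b)$ be the burst of the transversal trajectory. The other burst cannot end before $b$, because $\Psi>\Psi(\sigma)$ there. It cannot continue beyond $b$, because $f(b)<c$.
\end{proof}

\subsection{Approximate Trajectories}

A pair $(x,Z)$ as in Definition \ref{def:traj} is a \emph{$\delta$-trajectory} if \eqref{eq0}--\eqref{eqq} hold with error at most $\delta$ for all $\tau\le1/\delta$. Its record is defined by the same formula.

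\begin{lem}\label{lem:compact}
Let $(x^n,Z_n)$ be $\delta_n$-trajectories with $\delta_n\to0$. Along a subsequence, there is a trajectory $(x,Z)$ such that $x^n(0)\to x(0)$ and, for all $T,\varepsilon>0$, the records are eventually $\varepsilon$-close up to $T$.
\end{lem}

\begin{proof}
The functions $A^n_k(\tau)=\int_0^\tau x^n_k$ and $\operatorname{dist}(\cdot,Z_n)$ are $1$-Lipschitz and vanish at $0$. Along a subsequence they converge locally uniformly to functions $A_k$ and $\operatorname{dist}(\cdot,Z)$, with $Z$ closed, and $x^n(0)\to x(0)$. Define $x$ by the right-hand sides of \eqref{eq0} and \eqref{eqk}, with $A_k$ in place of $\int x_k$ and $F=A_{K-1}$.

We have $\gamma_n(\tau)\to\gamma(\tau)$ unless $\tau$ is the right end of a component of the complement of $Z$. Outside this countable set, $x^n\to x$ and \eqref{eqq} passes to the limit. Hence $A_k=\int x_k$. Since $\gamma$ and $x$ are right-continuous, \eqref{eqq} holds everywhere and $x$ takes values in $[0,1]^K$.

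Let $\tilde x$ be the continuous function obtained from $x$ by replacing $F(\gamma(\tau))$ with $F(\tau)$ in \eqref{eq0}. Then $\tilde x=x$ on $Z$, and $x^n-\tilde x\to0$ uniformly on $Z_n\cap[0,T]$ for each $T$. Together with the convergence of $Z_n$ and $\Psi_n$, this proves the claim about the records. It also shows that $x\in\Delta$ on $Z$.
\end{proof}

\begin{prop}\label{prop:approx}
For every $\delta>0$ there is $\kappa>0$ such that, for large $N$ and any initial state, the following holds with probability at least $1-e^{-\kappa N}$. The pair $(X^N,Z^N)$ is a $\delta$-trajectory, and $|t^N(\tau)+\beta\Psi(\tau)|\le\delta$ for $\tau\in Z^N\cap[0,1/\delta]$.
\end{prop}

\begin{proof}
Let $NJ_k(\tau)$ be the number of kicks received at level $k$ up to time $\tau$. In a step of length $\Delta\tau$, of either type, this count increases by a binomial variable with conditional mean $NX^N_k\Delta\tau$. Thus $M_k=J_k-\int X^N_k$ is a martingale along the step times. For $|\lambda|\le1$ we have $e^\lambda-1-\lambda\le\lambda^2$, so $\exp(\lambda NM_k-\lambda^2N\tau)$ is a supermartingale. With $T=1+1/\delta$, $\eta\in(0,1)$ and $\lambda=\pm\eta/(2T)$, this gives
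\[
\Prob\big(|M_k|>\eta\ \text{ at some step time }\tau\le T\big)\le2e^{-N\eta^2/(4T)}.
\]

Let $NI(\tau)$ be the number of external kicks and $Q(\tau)$ the length of the queue. At step times we have the exact identities
\begin{gather*}
X^N_0=X^N_0(0)+J_{K-1}\circ\gamma-J_0,\qquad X^N_k=X^N_k(0)+J_{k-1}-J_k\quad(k\ge1),\\
\tilde\Psi(\tau):=J_{K-1}(\tau)-c\tau=Q(\tau)/N-cI(\tau).
\end{gather*}
Now $Q\ge0$, $Q=0$ on $Z^N$, and $I(\tau)\le I(\gamma(\tau))+1/N$. Hence $\tilde\Psi(\sigma)\ge\tilde\Psi(\gamma(\tau))-c/N$ for step times $\sigma\le\tau$. If $|M_k|\le\eta$ for all $k$, it follows that \eqref{eq0}--\eqref{eqq} hold up to time $1/\delta$ with error $2\eta+O(1/N)$.

On $Z^N$ we have $I=-\beta\tilde\Psi$. Moreover, $t^N(\tau)$ is the $NI(\tau)$-th point of a Poisson process of rate $N$, and $I(\tau)\le\tau$. So $|t^N-I|\le\eta$ on $Z^N\cap[0,T]$, outside an event of exponentially small probability. It remains to take $\eta$ small.
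\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:limit}]
By Lemma \ref{lem:compact} and an argument by contradiction, there is $\delta<\min(\varepsilon/2,1/(T+\varepsilon))$ with the following property. The record of each $\delta$-trajectory starting within $\delta$ of $x$ is $\varepsilon/2$-close up to $T$ to that of a trajectory from $x$. Proposition \ref{prop:approx} now gives the first assertion. The second is Lemma \ref{lem:sign}(b). The last is part of Proposition \ref{prop:return} below.
\end{proof}

\section{The Auxiliary Solution and the Return Map}\label{sec:return}

In this section $\beta\le K$, $x\in\cO$ and $x\ne(c,\dots,c)$. Let $x^\circ(\tau)$ be the free flow from $x$, let $f^\circ=x^\circ_{K-1}$, and set
\[
a=\inf\{\tau\ge0:\ f^\circ(\tau)>c\}.
\]
If $a<\infty$, we define the auxiliary solution by switching off the resets at time $a$:
\begin{equation}\label{held}
y_m(\tau)=\sum_{k=0}^mx_k\pi_{m-k}(\tau)+\int_0^{\tau\wedge a}\pi_m(\tau-\sigma)f^\circ(\sigma)\,d\sigma,\qquad\tau\ge0.
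\end{equation}
Thus $y=x^\circ$ on $[0,a]$, $y\le x^\circ$ afterwards, and $y(\tau)\to0$ as $\tau\to\infty$.

\begin{prop}\label{prop:return}
The trajectory from $x$ is unique and transversal. If $a=\infty$, it is the free flow. If $a<\infty$, the following holds.
\begin{enumerate}
\item We have $a\ge1$, $f^\circ<c$ on $(0,a)$ and $(f^\circ)'(a)>0$. The set $\{y_{K-1}>c\}$ is a bounded interval $(a,a')$.
\item The first burst is $(a,b)$, where $b$ is the unique solution of $\int_a^b(y_{K-1}-c)=0$ in $(a,\infty)$. Moreover $b>a'$.
\item The state at time $b$ is $\Phi(x)=y(b)+c(b-a)e_0$, and $\Phi_k(x)<c$ for $k\ge1$.
\end{enumerate}
Among the pairs $(\beta,x)$ considered here, those with $a<\infty$ form an open set, on which $a$, $b$ and $\Phi$ are continuous.
\end{prop}

\begin{proof}
The free flow never reaches $(c,\dots,c)$. Indeed this point is outside $\Delta$ if $\beta<K$, and is a fixed point if $\beta=K$. So the case $a=\infty$ follows from Lemma \ref{lem:sign}(b).

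Let $a<\infty$ and put $r=f^\circ\mathbf 1_{[0,a]}\le c$. For $m\ge1$ write $y_m(\tau)-c=\pi_m(\tau)\psi_m(1/\tau)$. By \eqref{duhc},
\begin{equation}\label{psi}
\psi_m(v)=x_0-c-\sum_{k=1}^m(c-x_k)\frac{m!}{(m-k)!}\,v^k-\int_0^\infty(c-r(\sigma))\,e^\sigma(1-\sigma v)_+^m\,d\sigma.
\end{equation}
Every subtracted term is convex in $v$. Hence $\psi_m$ is \emph{concave} on $(0,\infty)$.

By Lemma \ref{lem:sign}(a) at time $a$, the functions $f^\circ-c$ and $y_{K-1}-c$ have the same strict sign just after $a$. By the definition of $a$, this sign is positive. Concavity shows that $\{y_{K-1}>c\}$ is an interval $(a,a')$, that $y_{K-1}<c$ at positive times outside $[a,a']$, and that the zeros are simple. Since $Kc\ge1$, we have $x_0-c\le\sum_{k\ge1}(c-x_k)$. Then \eqref{psi} gives $\psi_{K-1}(v)\le0$ for $v\ge1$, that is, $a\ge1$. This proves (i). It also shows that $b$ exists, is unique and exceeds $a'$.

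We next show, by downward induction on $m\ge1$, that $y_m(b)<c$ and that $y_m>c$ at some time in $(0,b)$. This holds for $m=K-1$. Suppose it holds for some $m\ge2$. From $y_m(0)\le c$ and $y_m'=y_{m-1}-y_m$, we see that $y_{m-1}>c$ at some time in $(0,b)$. The concave function $\psi_m$ is negative at $1/b$ and positive at a larger point, so $\psi_m'(1/b)>0$. Consequently
\[
y_{m-1}(b)-c=\frac{e^{-b}}{m!}\,\frac{d}{d\tau}\Big[\tau^m\psi_m(1/\tau)\Big]_{\tau=b}<0.
\]

We have built a trajectory on $[0,b]$, with $Z\cap[0,b]=[0,a]\cup\{b\}$. It ends at $\Phi(x)\in\cO\setminus\{(c,\dots,c)\}$, and $b>1$. Iteration gives a transversal trajectory on $[0,\infty)$, which is unique by Lemma \ref{lem:sign}(b). This proves (ii) and (iii).

Finally, $a$ is upper semicontinuous by its definition. Where it is finite it is also lower semicontinuous, because $a\ge1$ always and $f^\circ<c$ on $[1,a)$. The function $\int_a^\tau(y_{K-1}-c)$ changes sign at its only zero in $(a,\infty)$. So $b$ is continuous, and hence so is $\Phi$.
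\end{proof}

\begin{cor}\label{cor:trap}
On a trap $D$, the size $c(b-a)$ of the first burst and its physical time $\int_0^a(1-\beta f^\circ)$ lie between positive constants. The map $\Phi$ has a fixed point in $D$, and the trajectory from this point is periodic.
\end{cor}

\begin{proof}
Both quantities are positive and continuous on the compact set $D$. The fixed point is given by Brouwer's theorem.
\end{proof}

\section{Bistability for a Fixed Number of Levels}\label{sec:four}

The first half of Theorem \ref{thm:four} is the next proposition, proved in Appendix 1.

\begin{prop}\label{prop:three}
If $K\in\{2,3\}$ and $\beta<K$, every trajectory has finitely many bursts.
\end{prop}

For the second half we first take $\beta=K$. There a perturbation of $u$ of size $\varepsilon$ triggers a burst, which leaves a perturbation of size at least of order $\varepsilon^{2/(K-1)}$. This is an amplification when $K\ge4$.

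\begin{proof}[Proof of Theorem \ref{thm:four} for $K\ge4$]
Let $\beta=K$. Every $x\in\cO\setminus\{u\}$ has the form $u+\varepsilon\xi$, where $\varepsilon=x_0-c>0$ and $\xi$ belongs to the compact set
\[
\Sigma=\Big\{\xi:\ \xi_0=1,\ \ \xi_k\le0\text{ for }k\ge1,\ \ \sum_k\xi_k=0\Big\}.
\]
Conversely, $u+\varepsilon\xi\in\cO$ for all $\xi\in\Sigma$ and $0<\varepsilon\le1/K$. The free flow is $u+\varepsilon\xi(\tau)$, where $\xi(\tau)$ solves \eqref{free} and $|\xi_k(\tau)|\le1$. In particular $a$ depends only on $\xi$.

With $\omega=e^{2\pi i/K}$ and $\hat\xi_j=\sum_k\xi_k\omega^{jk}$, we have
\[
\xi_{K-1}(\tau)=\frac1K\sum_{j=1}^{K-1}\hat\xi_j\,\omega^j\,e^{(\omega^j-1)\tau}.
\]
The conjugate terms $j=1$ and $j=K-1$ decay more slowly than the others, and they oscillate. They do not vanish, since $\operatorname{Re}\hat\xi_1=\sum_{k\ge1}|\xi_k|(1-\cos(2\pi k/K))>0$. Hence $a<\infty$ for all $\xi\in\Sigma$.

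By Proposition \ref{prop:return} and compactness, there are $\kappa,v_0>0$ such that $\xi_{K-1}(a+v)\ge\kappa v$ for all $\xi\in\Sigma$ and $v\in[0,v_0]$. For such $v$, \eqref{held} gives
\[
y_{K-1}(a+v)=f^\circ(a+v)-\int_0^v\pi_{K-1}(v-\sigma)f^\circ(a+\sigma)\,d\sigma\ \ge\ c+\varepsilon\kappa v-v^K.
\]
For small $\varepsilon$, the length $\lambda=b-a$ of the burst is thus at least $(\kappa\varepsilon)^{1/(K-1)}$. Moreover,
\[
\Phi_0(x)-c=x_0^\circ(a)e^{-\lambda}+c\lambda-c\ \ge\ c\,(e^{-\lambda}+\lambda-1)-\varepsilon.
\]
The function $e^{-\lambda}+\lambda-1$ is increasing and behaves like $\lambda^2/2$ at $0$. Since $2/(K-1)<1$, there is $\varepsilon_0\le1/K$ such that $\Phi_0(x)-c\ge2\varepsilon$ whenever $\varepsilon\le\varepsilon_0$. On the compact set where $\varepsilon\ge\varepsilon_0$, the continuous function $\Phi_0-c$ is positive by Proposition \ref{prop:return}(iii). We can therefore choose $\delta\in(0,\varepsilon_0)$ such that, for $\beta=K$,
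\begin{equation}\label{amplify}
x\in\cO,\quad x_0\ge1/K+\delta\quad\Longrightarrow\quad\Phi_0(x)\ge1/K+2\delta.
\end{equation}

For $\beta<K$ let $D_\beta=\{x\in\cO:x_0\ge1/K+\delta\}$, where $\cO$ is now defined with $c=1/\beta$. Suppose that $D_{\beta_n}$ is not a trap, for some sequence $\beta_n\uparrow K$. By Proposition \ref{prop:return}(iii), there are points $x^n\in D_{\beta_n}$ at which $a=\infty$ or $\Phi_0\le1/K+\delta$. Any limit point of $(x^n)$ satisfies the hypothesis of \eqref{amplify}. This contradicts the last assertion of Proposition \ref{prop:return}.
\end{proof}

\section{The Threshold for Synchrony}\label{sec:sharp}

Let $g=\pi_{K-1}$, and let $\Gamma$ be a random variable with density $g$. It has mean and variance $K$. The density $g$ is log-concave, and it is increasing on $[0,K-1]$. We write $P_v$ for a Poisson variable of mean $v$, and
\[
z=\sqrt{(\log K)/2},\qquad\text{so that}\qquad\beta_*^2=4K^{3/2}/z.
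\]
By Stirling's formula, for each fixed $\vartheta>0$,
\begin{equation}\label{stirling}
g\big(K-\vartheta z\sqrt K\big)=K^{-1/2-\vartheta^2/4+o(1)}.
\end{equation}
Here and below, $o(\cdot)$ refers to $K\to\infty$, uniformly in $\beta$ and in the trajectory.

\subsection{Extinction of Bursts}

Sum \eqref{duh} over $m$ and use $\sum_{m<K}\pi_m(v)=\Prob(\Gamma>v)$. Since the total mass is at most one, we get
\begin{equation}\label{mass}
\E\,R\big((\tau-\Gamma,\tau]\big)\le1\qquad\text{for all }\tau.
\end{equation}
We first show that a definite mass fires just before each burst.

\begin{lem}\label{lem:leak}
Fix $\mu>0$ and $\eta\in(0,1)$, and put
\[
\beta_1=\mu\beta_*,\qquad h=\sqrt{K/z},\qquad\ell=(1-\eta)\frac{\sqrt K}{\beta_1z}.
\]
For large $K$, all $\beta\le\beta_1$ and every trajectory, all sufficiently late bursts $(a,b)$ satisfy $F(a)-F(a-h)\ge\ell$.
\end{lem}

\begin{proof}
Let $\eta'=\eta/4$ and $v_0=K-(1+\eta')z\sqrt K$. We have $f(a)\ge1/\beta_1$. In the formula \eqref{duh} for $f(a)$, the contribution of the initial state tends to $0$ as $a\to\infty$. By \eqref{mass} and \eqref{stirling}, the resets with $a-\sigma<v_0$ contribute at most
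\[
g(v_0)\,R((a-v_0,a])\le\frac{g(v_0)}{\Prob(\Gamma\ge v_0)}=o(1/\beta_1).
\]
So for large $K$ and late $a$,
\begin{equation}\label{old}
\int_{(0,a-v_0]}g(a-\sigma)\,R(d\sigma)\ge\frac{1-\eta'}{\beta_1}.
\end{equation}
For $v\ge v_0$ and $0\le t\le h$, using $h^2/K\to0$, we have
\[
\frac{g(v-t)}{g(v)}=e^t\Big(1-\frac tv\Big)^{K-1}\ge e^t\Big(1-\frac t{v_0}\Big)^{K-1}\ge(1-o(1))\,e^{-(1+2\eta')zt/\sqrt K}.
\]
By \eqref{duh} and \eqref{old}, $f(a-t)$ is at least $(1-\eta')/\beta_1$ times the last expression. We integrate over $t\in[0,h]$. Since $hz/\sqrt K\to\infty$ and $(1-\eta')/(1+2\eta')>1-\eta$, the lemma follows.
\end{proof}

The next proposition shows that this leak produces a background of neurons along the whole cycle. It holds for all $K$ and $\beta$, and makes no assumption on the number or the spacing of the bursts.

\begin{prop}\label{prop:background}
Consider a trajectory with arbitrarily late bursts, and let $S$ be the upper limit of their sizes as $a\to\infty$. Suppose that $F(a)-F(a-h)\ge\ell$ for all late bursts, where $h,\ell>0$. Let $L>\beta S+h$ and
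\[
\rho=\min\Big\{\frac\ell L,\ \frac1{K+L}\Big\}.
\]
Then
\begin{equation}\label{balance}
(S+\ell)\,\Prob(\Gamma>L)+\rho\,(K-2L)\le1.
\end{equation}
\end{prop}

\begin{proof}
All late bursts satisfy $b-a+h\le L$. For a bounded open interval $J$, define its \emph{deficit} by $d(J)=\rho|J|-R(J)$.

\emph{Step 1: late deficits are bounded.} The function $\sum_kkx_k$ takes values in $[0,K]$, and by \eqref{eqk} its derivative is $1-w-Kf$. Let $\sigma<\tau$ be late points of $Z$. A burst of size $s$ contributes at most $Ls$ to $\int w$, so $\int_\sigma^\tau w\le L(F(\tau)-F(\sigma))$. Therefore
\[
(K+L)\,R((\sigma,\tau])\ge\tau-\sigma-K.
\]
The gaps of $Z$ have length at most $\beta$. Hence there is a constant $C$ such that $d(J)\le C$ for all late intervals $J$, whatever their length.

\emph{Step 2: a maximum principle.} Fix $\Lambda>0$. Let $d_*$ be the upper limit of $d(J)$ as $\inf J\to\infty$ with $|J|\le\Lambda$. We claim that $d_*\le\rho L$.

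Suppose not. Take intervals $J_n=(\sigma_n,\tau_n)$ of length at most $\Lambda$, with $\sigma_n\to\infty$ and $\rho L<d(J_n)\to d_*$. In particular $|J_n|>L$. We construct open intervals $J_n'\subset J_n$ such that
\begin{equation}\label{trim}
\rho|J'_n|-\int_{J_n'}f\ \ge\ d(J_n).
\end{equation}
If $\tau_n$ does not lie in $(a,b]$ for any burst, then $R(J_n)=F(\tau_n)-F(\gamma(\sigma_n))\ge\int_{J_n}f$, and we take $J'_n=J_n$. If $\tau_n\in(a,b]$, then $\sigma_n<a-h$, and we take $J_n'=(\sigma_n,a-h)$. In this case
\[
R(J_n)=F(a)-F(\gamma(\sigma_n))\ge\int_{J'_n}f+\ell,\qquad\rho\,(|J_n|-|J_n'|)\le\rho L\le\ell.
\]
This proves \eqref{trim}.

By \eqref{duh}, $\int_{J_n'}f\ge\E R(J_n'-\Gamma)$. Thus $\E\,d(J_n'-\Gamma)\ge d(J_n)\to d_*$. On the other hand, $d(J_n'-v)\le\rho\Lambda$, and $\limsup_nd(J_n'-v)\le d_*$ for each $v$. By dominated convergence, $\E(d(J_n'-\Gamma)-d_*)_+\to0$. These two facts give $\E|d(J_n'-\Gamma)-d_*|\to0$. The density $g$ is bounded below on $[1,M]$ for each $M>1$, so
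\[
\int_1^Md(J_n'-v)\,dv\ \longrightarrow\ (M-1)\,d_*.
\]
But by Fubini's theorem and Step 1, for large $n$,
\[
\int_1^Md(J_n'-v)\,dv=\int_{J_n'}d\big((\sigma-M,\sigma-1)\big)\,d\sigma\le C\Lambda.
\]
Since $d_*>0$ and $M$ is arbitrary, this is a contradiction.

\emph{Step 3: the mass balance.} Take bursts $(a_n,b_n)$ with $a_n\to\infty$ and sizes $s_n\to S$. Then
\[
R([b_n-L,b_n])\ge F(b_n)-F(a_n-h)\ge s_n+\ell.
\]
By Step 2, $\liminf_nR((b_n-v,b_n-L))\ge\rho(v-2L)_+$ for each $v>L$. We insert these bounds in \eqref{mass} with $\tau=b_n$. Fatou's lemma gives
\[
(S+\ell)\Prob(\Gamma>L)+\rho\,\E(\Gamma-2L)_+\le1,
\]
which implies \eqref{balance}.
\end{proof}

\begin{cor}\label{cor:upper}
Fix $\mu>0$ and $\eta\in(0,1)$. If $\beta\le\mu\beta_*$ and a trajectory has arbitrarily late bursts, then
\[
S(1-S)\ge\frac{1-\eta}{4\mu^2}-o(1).
\]
\end{cor}

\begin{proof}
Take $\beta_1,h,\ell$ from Lemma \ref{lem:leak}, and let $L=\beta_1S+2h$. Then $L=o(K)$, $\ell=o(1)$, $h=o(\beta_1)$ and $h/K=o(\ell)$. If $\rho=1/(K+L)$, then \eqref{balance} gives
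\[
(1-o(1))(S+\ell)\le3L/K=o(S+\ell),
\]
which is impossible for large $K$. So $\rho=\ell/L$, and \eqref{balance} gives $K\ell/L\le1-S+o(1)$. We multiply by $L/\beta_1=S+o(1)$ and use $K\ell/\beta_1=(1-\eta)/(4\mu^2)$.
\end{proof}

\subsection{Construction of a Trap}

\begin{prop}\label{prop:trap}
Fix $\eta>0$. Let $\beta<K$ and $\alpha\in(0,1/2]$ satisfy
\begin{equation}\label{alpha}
\alpha(1-\alpha)\ge\frac{1+\eta}{4}\Big(\frac{\beta_*}\beta\Big)^2.
\end{equation}
For $K$ larger than a constant depending only on $\eta$, the set
\[
D=\{x\in\cO:\ x_1+\dots+x_j\le\alpha j/K\ \text{ for }1\le j\le K-1\}
\]
is a trap. All bursts of trajectories starting in $D$ have size at least $1-\alpha-o(1)$.
\end{prop}

\begin{proof}
In this proof we put
\[
\rho=\alpha/K,\qquad\ell=\sqrt K/(\beta z),\qquad H=\sqrt K\log K.
\]
Condition \eqref{alpha} reads $\rho(1-\alpha)\beta\ge(1+\eta)\ell$. It implies $\beta\ge\beta_*$, so $\ell=o(1)$ and $H=o(\beta)$. It also implies $\rho\ge K^{-2}$ for large $K$. Let $x\in D$. Then $x_0\ge1-\alpha\ge1/2$.

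\emph{Step 1: the burst.} Define $\tau_*<K-1$ by $x_0g(\tau_*)=c$. Since $1/K<c/x_0\le2/\beta_*$, \eqref{stirling} gives
\begin{equation}\label{taustar}
(1-o(1))\,z\sqrt K\le K-\tau_*<2z\sqrt K.
\end{equation}
We have $f^\circ\ge x_0g>c$ on $(\tau_*,K-1]$, so $a\le\tau_*$. Also $y_{K-1}\ge x_0g$. By Proposition \ref{prop:return}, it follows that $y_{K-1}\ge c$ on $[a,\tau_*]$ and that $b>K-1$. The equation for $b$ then yields
\[
c\,(b-\tau_*)\ge x_0\,\Prob(\tau_*<\Gamma\le b).
\]
By the central limit theorem, the probability is at least $1/2-o(1)$. Hence $b-\tau_*\ge\beta/5$, and the probability is in fact $1-o(1)$. Writing $n=b-K$, we obtain
\begin{equation}\label{shift}
(1-\alpha-o(1))\,\beta\le n\le b-a\le\beta.
\end{equation}
This gives the bound on the size.

\emph{Step 2: the mass which escapes.} On $[0,a]$, \eqref{duh} reads
\begin{equation}\label{split}
f^\circ=x_0g+\sum_{k\ge1}x_k\pi_{K-1-k}+g*f^\circ.
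\end{equation}
Let $\lambda=g'(\tau_*)/g(\tau_*)=(K-1-\tau_*)/\tau_*$. By \eqref{taustar}, $c/\lambda\le(1+o(1))\ell$. Log-concavity gives $g(\tau_*-v)\le g(\tau_*)e^{-\lambda v}$. Using $f^\circ\le c$ on $[0,a]$, we get
\begin{equation}\label{escape}
x_0\Prob(\Gamma\le\tau_*)\le\frac c\lambda\le(1+o(1))\ell,\qquad
\int_0^ag*f^\circ\le c\int_0^{\tau_*}\Prob(\Gamma\le v)\,dv\le\frac{2c^2}{\lambda^2}=o(\ell).
\end{equation}

\emph{Step 3: the new state.} Let $B_j=\Phi_1(x)+\dots+\Phi_j(x)$. By \eqref{held},
\begin{equation}\label{Bj}
B_j\le\Prob(P_b<K)+\int_0^af^\circ(\sigma)\,\Prob(P_{b-\sigma}\le j)\,d\sigma.
\end{equation}
We use the bound $\Prob(P_v\le v-H)\le e^{-H^2/(2v)}$. For $v\le2K$ this is smaller than any power of $1/K$. In particular $\Prob(P_b<K)\le K^{-3}$.

Suppose first that $j\le n-H$. Since $b-\sigma\ge n$ in \eqref{Bj}, we get
\[
B_j\le K^{-3}+K\,\Prob(P_n\le n-H)<\rho\le\rho j.
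\]

Suppose next that $j>n-H$, and insert \eqref{split} in \eqref{Bj}. By \eqref{escape}, the first and third terms of \eqref{split} contribute at most $(1+o(1))\ell$. The function $\pi_{K-1-k}$ is the density of the $(K-k)$-th point of a Poisson process of rate one. So, by the definition of $D$, the second term contributes at most
\[
\sum_{k\ge1}x_k\,\Prob(P_b\le K-k+j)\le\rho\,\E(K+j-P_b)_+\le\rho\big((j-n)_++\sqrt b\,\big)\le\rho\,(j-n+2H).
\]
By \eqref{shift} and \eqref{alpha}, $\rho(n-2H)\ge(1+\eta-o(1))\ell$. Since $K^{-3}=o(\ell)$, we again have $B_j<\rho j$.

Finally, $\Phi_k(x)<c$ for $k\ge1$ by Proposition \ref{prop:return}. Thus $\Phi(x)$ satisfies strictly all the inequalities which define $D$ inside $\Delta$, and so does $e_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
For (i), apply Corollary \ref{cor:upper} with $1-\varepsilon$ in place of $\mu$ and with $\eta=\varepsilon$. Its conclusion contradicts $S(1-S)\le1/4$, so no trajectory has arbitrarily late bursts.

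For (ii), apply Proposition \ref{prop:trap} with $\alpha=1/2$ and $\eta=\varepsilon$.

For (iii), note that $s(\mu)$ is the larger root of $s(1-s)=1/(4\mu^2)$. Choose $\alpha\le1/2$ with $1-s(\mu)<\alpha<1-s(\mu)+\varepsilon/2$. Then \eqref{alpha} holds for some $\eta>0$. Proposition \ref{prop:trap} gives a trap in which all sizes exceed $s(\mu)-\varepsilon$. Corollary \ref{cor:upper}, with $\eta$ small, gives $S<s(\mu)+\varepsilon$.
\end{proof}

\section{Switching Times for the Finite Network}\label{sec:switch}

We now prove Theorem \ref{thm:switch}.

\emph{Proof of} (ii). By Corollary \ref{cor:trap}, there are $s_0,t_0,T_0>0$ such that, from every point of $D$, the first burst has size greater than $s_0$ and occurs at a physical time in $(t_0,T_0/2)$. Start the network in $D$. Say that a round succeeds if, at some time in $(t_0,T_0/2)$, a cascade of size at least $s_0N$ leaves the network in $D$. The round ends at the first such cascade.

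We claim that a round fails with probability at most $e^{-\kappa_1N}$, for some $\kappa_1>0$ and all large $N$. Otherwise there are $N_i\to\infty$ and initial states in $D$ for which it fails with probability greater than $e^{-N_i/i}$. We may assume that these states converge to some $x\in D$. The trajectory from $x$ is unique and right-continuous, and its first burst ends in the interior of $D$. So the round succeeds whenever the record of the network is close enough to the record of this trajectory. This contradicts Theorem \ref{thm:limit}.

By the strong Markov property, $\lfloor e^{\kappa_1N/2}\rfloor$ consecutive rounds all succeed with probability at least $1-e^{-\kappa_1N/2}$. Each lasts between $t_0$ and $T_0/2$, and (ii) follows.

\emph{Proof of} (i). The trajectory from a point of $U$ is the free flow. At $\tau=1$ it lies in the interior of $U$, and its physical time is at least $(1-\beta/K)/2$. Let a round end at the first point of $Z^N\cap[1,\infty)$. Say that it succeeds if it ends in $U$, takes physical time at least $(1-\beta/K)/4$, and contains no cascade of size $\varepsilon N$ or more. The preceding argument then applies.

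\emph{Proof of} (iii). Apply (i) with $\varepsilon=s_0$, together with (ii), at time $0$ and again at time $\theta$. If $\theta\le e^{\kappa N}-T_0$, their conclusions on the interval $[\theta,\theta+T_0]$ contradict each other. This gives the first bound, after decreasing $\kappa$.

For the second bound, we describe a sequence of at most $2KN$ external kicks which visits both $D$ and $U$. We use repeatedly that $n!/n^n\ge e^{-n}$.

First we bring all neurons to level $K-1$ without any firing. If $i$ kicks remain to be made, at least $i/K$ neurons are below level $K-1$. So this stage has probability at least $\prod_{i\le KN}i/(KN)\ge e^{-KN}$.

The next kick starts a cascade. When $i$ neurons have not yet fired, a step makes at least one of them fire with probability $1-(1-\beta/N)^i\ge(1-e^{-\beta})i/N$. So all neurons fire with probability at least $(1-e^{-\beta})^Ne^{-N}$. The state is then $e_0\in D$.

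Finally, for $k=0,\dots,K-2$ in turn, we move all but $\lfloor N/K\rfloor$ of the neurons at level $k$ to level $k+1$. Each of these stages has probability at least $N!/N^N$. For large $N$ the final state is in $U$.

Thus each block of $2KN$ external kicks visits $D$ and $U$ with conditional probability at least $e^{-C'N}$. A block has mean duration $2K$, and its duration is independent of the jumps made. Hence $\E\theta\le2Ke^{C'N}$.

\emph{Proof of} (iv). Every trajectory enters the interior of $U$ at a time in $Z$. By Lemma \ref{lem:compact}, there is $\delta>0$ such that every $\delta$-trajectory visits $U$ at a time in $Z\cap[0,1/\delta]$. We apply Proposition \ref{prop:approx} and note that $-\beta\Psi(\tau)\le\tau$. \qed

\section{Appendix 1: proof of Proposition \ref{prop:three}}

By \eqref{basic}, a burst starting at $a>0$ has $f(a)=c$, and the right derivative of $f$ at $a$ is nonnegative. If $K=2$, this derivative equals $1-2c<0$. So no burst starts after time $0$.

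Let $K=3$ and $\delta=c-1/3>0$. By Lemma \ref{lem:sign}(a), each point of $Z$ either starts a burst or starts an interval of free flow. Hence, if there is any burst after a given point of $Z$, there is a first one. It suffices to show that a sequence of consecutive bursts cannot be infinite.

Let $(a,b)$ and $(\bar a,\bar b)$ be consecutive bursts with $a>0$. Put $A=x_1(a)-c$ and $\bar A=x_1(\bar a)-c$. These are the derivatives of $f$ at $a$ and $\bar a$, so they are nonnegative. We shall prove that $\bar A\le A-\delta$, which is enough.

We have $x(a)=(c-A-3\delta,\ c+A,\ c)$. For $0\le v\le\lambda:=b-a$, formula \eqref{duh} gives
\begin{equation}\label{phi3}
\varphi(v):=f(a+v)-c=A\pi_1(v)-(A+3\delta)\pi_2(v)-c\sum_{j\ge3}\pi_j(v).
\end{equation}
Now $\int_0^\lambda\varphi=0$, $\int_0^\lambda(\pi_1-\pi_2)=\pi_2(\lambda)$ and $\int_0^\lambda\pi_3\ge\pi_4(\lambda)$. Therefore $A\pi_2(\lambda)\ge c\pi_4(\lambda)$, that is, $c\lambda^2\le12A$. It follows that
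\[
x_0(b)\le c\,(e^{-\lambda}+\lambda)\le c+c\lambda^2/2\le c+6A.
\]
We also have $x_2(b)\le c$ by \eqref{basic}. By \eqref{phi3}, the function $e^v\varphi(v)$ is strictly concave. It vanishes at $0$ and is nonpositive at $\lambda$. Its derivative $e^v(x_1(a+v)-c)$ is therefore negative at $\lambda$, so $x_1(b)<c$.

The three coordinates of $x(b)-u$ have sum zero and are at most $\delta+6A$. On the other hand, $x(\bar a)-u=(-2\delta-\bar A,\ \delta+\bar A,\ \delta)$. Hence
\begin{equation}\label{norms}
|x(b)-u|_2\le\sqrt6\,(\delta+6A),\qquad|x(\bar a)-u|_2\ge\sqrt6\,(\delta+\bar A/2).
\end{equation}

On $[b,\bar a]$ the state follows the free flow, whose nonzero eigenvalues are $-3/2\pm i\sqrt3/2$. Solving backwards from $\bar a$ gives
\[
x_1(\bar a-v)-\frac13=e^{3v/2}\Big[(\delta+\bar A)\cos\frac{\sqrt3v}2+\frac{3\delta+\bar A}{\sqrt3}\sin\frac{\sqrt3v}2\Big],\qquad0\le v\le\bar a-b.
\]
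The right-hand side is at least $\delta$ when $v\le\pi/\sqrt3$. Since $x_1(b)<c$, we must have $\bar a-b>\pi/\sqrt3$. Between $b$ and $\bar a$, the norm $|x-u|_2$ is thus multiplied by at most $e^{-\sqrt3\pi/2}<1/15$. By \eqref{norms},
\[
\delta+\bar A/2\le(\delta+6A)/15,
\]
so $\bar A\le\frac45A-\frac{28}{15}\delta\le A-\delta$. \qed

\section{Appendix 2: proof of Theorem \ref{thm:cycle}}

Let $\varepsilon K\le\beta<K$ and $\alpha=(Kz)^{-1/2}$. Constants may now depend on $\varepsilon$. We have $(\beta_*/\beta)^2=O(K^{-1/2}/z)=o(\alpha)$, so Proposition \ref{prop:trap} provides a trap $D$. We keep the notation of its proof. Note that $\ell=o(\alpha)$, that $\alpha/\sqrt K=o(1/K)$, and that $c$ is of order $1/K$. We shall show that an iterate of $\Phi$ is a contraction of $D$ in the $\ell^1$ norm.

\subsubsection*{The map with frozen burst times}

Consider one neuron kicked at rate one during $[0,b]$. If it fires before $a$, it is reset at once. If it fires after $a$, it is \emph{held} until $b$ and reset then. Let $M(a,b)$ be the stochastic matrix giving its final level. Then
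\[
\Phi(x)=xM(a,b)=y(b)+We_0,
\]
where $W=W(x,a,b)$ is the probability of being held when the initial level has law $x$. The times $a$ and $b$ solve
\begin{equation}\label{implicit}
f^\circ(a)=c,\qquad W=c\,(b-a).
\end{equation}
By Proposition \ref{prop:return} and the implicit function theorem, they are $C^1$ functions on $D$. Fix a vector $\xi$ with sum zero and $|\xi|_1=1$. We denote by $\dot a$, $\dot b$ and $\dot\Phi$ the derivatives in the direction $\xi$. We claim that
\begin{equation}\label{frozen}
|\dot\Phi-\xi M(a,b)|_1=o(1).
\end{equation}

\subsubsection*{The dependence on $a$}

Write $f^\circ=\sum_kx_kp_k$, where $p_k=\sum_{i\ge1}\pi_{iK-1-k}$. On $[K/2,K]$, Stirling's formula and the identity $\pi_j'(v)=\pi_j(v)(j-v)/v$ give $p_k=O(K^{-1/2})$ and $p_k'=O(K^{-1})$, uniformly in $k$. So on this interval the terms with $k\ge1$ contribute $o(1/K)$ to $f^\circ$ and $o(K^{-3/2})$ to its derivative.

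By \eqref{stirling}, it follows that $f^\circ<c$ at the time $K-2z\sqrt K$, which precedes $\tau_*$. Since $f^\circ\ge y_{K-1}\ge c$ on $[a,\tau_*]$, we get $a>K-2z\sqrt K$. Hence $x_0p_0(a)=(1-o(1))c$. By \eqref{taustar}, each term of $p_0$ has logarithmic derivative at least $(1-o(1))z/\sqrt K$ at $a$. Therefore $(f^\circ)'(a)\ge z/(2K^{3/2})$, and the first equation of \eqref{implicit} gives
\[
\dot a=O(K/z).
\]
By \eqref{held}, $\partial_ay_k(b)=c\,\pi_k(b-a)$. So $|\partial_aW|\le c$ and $|\partial_a(xM)|_1\le2c$. The variation of $a$ thus contributes $O(1/z)$ to $\dot\Phi$.

\subsubsection*{The dependence on $b$}

By \eqref{split} and \eqref{escape}, $F(a)\le2\alpha$. By \eqref{shift}, $b-a\ge\varepsilon K/2$. We use the bounds $\sup_j\pi_j(v)\le v^{-1/2}$ and $\sum_j|\pi_j'(v)|\le v^{-1/2}$ in \eqref{held}. They give
\[
y_{K-1}(b)+\sum_k|y_k'(b)|\le3\,\Prob(P_b<K)+2F(a)(b-a)^{-1/2}=o(1/K).
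\]
Thus $\partial_bW=y_{K-1}(b)\le c/2$ and $|\partial_b(xM)|_1=o(1/K)$. For fixed $a$ and $b$, the derivative of $W$ in the direction $\xi$ is at most $1$ in absolute value. The second equation of \eqref{implicit} then gives
\[
|\dot b|\le\frac{1+2c|\dot a|}{c/2}=O(K).
\]
So the variation of $b$ contributes $o(1)$ to $\dot\Phi$, and \eqref{frozen} is proved.

\subsubsection*{Products of the frozen matrices}

Consider one step of the chain with matrix $M(a,b)$, where $a$ and $b$ come from a point of $D$. Whatever its initial level, the neuron fires twice before $a$ with probability at most $\Prob(\Gamma\le\tau_*)=o(1)$. By \eqref{shift}, its Poisson clock rings at least $K+\varepsilon K/2$ times before $b$, with probability $1-o(1)$. So with probability $1-o(1)$, either it is held and ends at level $0$, or its level increases by at least $\varepsilon K/2$. If it starts at level $0$, it is held with probability at least $\Prob(\tau_*<\Gamma\le b)=1-o(1)$.

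Let $n_0=\lceil2/\varepsilon\rceil$. A level cannot increase $n_0$ times in a row by $\varepsilon K/2$. Hence, in any product of $n_0$ such matrices, every row is within $o(1)$ of $e_0$ in $\ell^1$. The product therefore has norm $o(1)$ on vectors of sum zero. By \eqref{frozen} and the chain rule, so does the derivative of $\Phi^{n_0}$ at every point of $D$.

Since $D$ is convex, $\Phi^{n_0}$ is a contraction for large $K$. So $\Phi$ has a unique fixed point $x^*$ in $D$, which attracts $D$ exponentially. It lies in the interior of $D$ because $D$ is a trap. \qed

\end{document}
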